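# Incompressible rods with arbitrary microstructure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engl and Kreisbeck derived a hierarchy of rod theories for one homogeneous incompressible material. We prove that the whole hierarchy holds for arbitrary composites. The stored energy and the bulk modulus may depend measurably on the point and arbitrarily on the thickness, and the bulk modulus may take any value in $[0,\infty]$. The recovery sequences are globally injective. The main tool is a scale-free theorem that approximates an arbitrary $H^1$ displacement by a bi-Lipschitz map whose Jacobian is controlled pointwise.

## 1. Introduction

**Known results.** Compressible rod theories were derived by Γ-convergence by Mora and Müller [17, 18] and Scardia [21]. Neukamm [20] treated periodic microstructure, and Bauer, Neukamm and Schäffner [2] added prestrain. Marohnić and Velčić [15] removed periodicity in the bending regime; see [3] for the von Kármán regime. These works need $W\le C\operatorname{dist}^2(\cdot,SO(3))$ near $SO(3)$, uniformly in the thickness. This excludes incompressible phases and diverging bulk moduli.

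For incompressible rods, the best result I know is that of Engl and Kreisbeck [8, Theorems 4.1 and 5.1]. They find the Γ-limit in every regime $\alpha\ge2$, for a fixed homogeneous material and a simply connected cross-section. They also show, without a rate, that penalized limit densities converge to the incompressible one [8, Corollary 2.7].

**What is new.** We extend these results as follows, for all $\alpha\geq 2$.

1. The material is an arbitrary composite. No periodicity, regularity or lower bound on the size of the microstructure is assumed, and the cross-section may have holes.
2. Compressible, nearly incompressible and exactly incompressible phases may be mixed in any measurable way.
3. Recovery sequences are bi-Lipschitz embeddings. Forbidding interpenetration therefore does not change the Γ-limit.
4. The incompressible limit holds at a sharp rate, uniformly over all microstructures. It may be taken simultaneously with the thin limit, at any relative speed.

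**Method.** The difficulty is that the optimal correctors are now only bounded in $H^1$. The inner perturbations of [5, 8] require bounds on second derivatives. Flowing along a divergence-free field, as in [14], can move points much further than the scale of the microstructure. Moreover, a bounded density close to $1$ need not be the Jacobian of any bi-Lipschitz map [4, 16].

Theorem 3 below overcomes this. Its proof uses Moser's flow method [19] along the heat equation, an idea found in [1], together with a cutoff chosen by a fixed point argument. Multiplying the data by a cutoff to make a singular integral bounded is an idea from the linear correction theorems of [6, 13]. Other relaxations of the Jacobian equation appear in [9] (a planar inequality) and [7] (singular measures).

## 2. Results

Throughout, $h$ runs through a sequence tending to $0$ and is assumed small. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product.

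### The model

Let $\omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain with $|\omega|=1$ and centroid $0$, and let $\Omega=(0,L)\times\omega$. Write $x=(x_1,\tilde x)$, $\bar x=(0,x_2,x_3)$ and $\nabla_h=(\partial_1\,|\,h^{-1}\tilde\nabla)$. Fix $\alpha\ge2$ and put
$$\delta=h^{\alpha-1},\qquad \eta=h^{\alpha-2},\qquad \Lambda=|\log h|.$$
For $y\in H^1(\Omega;\mathbb R^3)$ let
$$\mathcal I_h(y)=\frac1{\delta^2}\int_\Omega W_h(x,\nabla_hy)+\frac{\kappa_h(x)}2(\det\nabla_hy-1)^2\,dx .$$
Here $\kappa_h:\Omega\to[0,\infty]$ is **any** measurable function, and $\infty\cdot0=0$. The functions $W_h:\Omega\times\mathbb R^{3\times3}\to[0,\infty]$ are Borel. We assume the following, with a constant $c_0>0$ and a nondecreasing function $r$ with $r(0+)=0$, both independent of $x$ and $h$.

- **(W1)** $W_h(x,RF)=W_h(x,F)\ge c_0\operatorname{dist}^2(F,SO(3))$ for all $F$ and all $R\in SO(3)$.
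- **(W2)** $|W_h(x,I+G)-\frac12Q_h(x,G)|\le r(|G|)|G|^2$ for $|G|\le c_0$, where $Q_h(x,\cdot)$ is a quadratic form with $c_0|\operatorname{sym}G|^2\le Q_h(x,G)\le c_0^{-1}|\operatorname{sym}G|^2$.

In particular, $Q_h(x,G)$ depends only on $\operatorname{sym}G$. The setting of [8] is $W_h=W_0$ and $\kappa_h\equiv\infty$.

### The effective stiffness

Let $\mathbb M=\mathbb R^{3\times3}_{\rm skew}\times\mathbb R$. For $m=(A,a)\in\mathbb M$ and $\beta\in H^1(\omega;\mathbb R^3)$ put
$$\Sigma(m,\beta)=\operatorname{sym}(A\bar x+ae_1\,|\,\tilde\nabla\beta).$$
By the Korn and Poincaré inequalities, the fields $\Sigma(0,\beta)$ form a closed subspace of $L^2(\omega;\mathbb R^{3\times3}_{\rm sym})$. Hence so does the set $\mathbb V$ of all $\Sigma(m,\beta)$.

If $\Sigma(m,\beta)=0$, the $(1,1)$ entry gives $a=A_{12}=A_{13}=0$. Then $A_{23}=0$, because $(x_3,-x_2)$ is not a gradient. So the conditions $\Pi\Sigma(m,\beta)=m$ and $\Pi|_{\mathbb V^\perp}=0$ define a bounded linear map $\Pi$. Since $e_1\otimes e_1\in\mathbb V$, the $a$-component of $\Pi E$ is $\int_\omega E_{11}$. We apply $\Pi$ to fields on $\Omega$ slice by slice.

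Put $\mathcal S_h=\{\operatorname{sym}\nabla_h\psi:\psi\in H^1(\Omega;\mathbb R^3)\}$ and
$$\mathcal L_h(E)=\frac12\int_\Omega Q_h(x,E)+\kappa_h(\operatorname{tr}E)^2\,dx.$$
By Korn's inequality and Fatou's lemma, $\{E\in\mathcal S_h:\mathcal L_h(E)<\infty\}$ is a Hilbert space with squared norm $2\mathcal L_h$. Hence, for $\sigma\in L^2(0,L;\mathbb M)$, the problem in (2.1) has a unique maximizer $E_h^\sigma$. It is linear in $\sigma$, and $\|E_h^\sigma\|\le C\|\sigma\|$.

The *compliance operators* $\mathcal C_h\sigma=\Pi E_h^\sigma$ are self-adjoint and uniformly bounded, and
$$\max_{E\in\mathcal S_h}\big(\langle\sigma,\Pi E\rangle-\mathcal L_h(E)\big)=\mathcal L_h(E^\sigma_h)=\tfrac12\langle\mathcal C_h\sigma,\sigma\rangle. \tag{2.1}$$
Every sequence $h\to0$ therefore has a subsequence along which, for some operator $\mathcal C$,
$$\mathcal C_h\sigma\rightharpoonup\mathcal C\sigma\quad\text{for all }\sigma. \tag{2.2}$$

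### Limit states

For $\alpha=2$, a *state* is a pair $\mathsf s=(u,R)$ with $R\in H^1(0,L;SO(3))$ and $u'=Re_1$. We set
$$d_h(y,\mathsf s)=\|y-u\|+\|\nabla_hy-R\|.$$

For $\alpha>2$, a state consists of $v\in H^2(0,L;\mathbb R^2)$ and $B\in H^1(0,L;\mathbb R^{3\times3}_{\rm skew})$ with $Be_1=(0,v')$. If $\alpha\ge3$ it also includes $z\in H^1(0,L)$. With $\gamma=(\gamma_1,\tilde\gamma)=\int_\omega y\,d\tilde x$, we set
$$d_h(y,\mathsf s)=\|\eta^{-1}\tilde\gamma-v\|+\|\eta^{-1}(\nabla_hy-I)-B\|+\|\delta^{-1}(\gamma_1-x_1)-z\|,$$
omitting the last term if $\alpha<3$.

We write $y_h\to\mathsf s$ if $d_h(y_h,\mathsf s)\to0$. For sequences of bounded energy this is the convergence used in [8]; see Section 5.

Call $m=(A,a)\in L^2(0,L;\mathbb M)$ a *strain of* $\mathsf s$ if it has the following form.

| | $\alpha=2$ | $2<\alpha<3$ | $\alpha=3$ | $\alpha>3$ |
|---|---|---|---|---|
| $A$ | $R^TR'$ | $B'$ | $B'$ | $B'$ |
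| $a$ | arbitrary | arbitrary | $z'+\frac12\lvert v'\rvert^2$ | $z'$ |

Every $m\in L^2(0,L;\mathbb M)$ is a strain of some state.

**Theorem 1.** *Assume (W1) and (W2), and pass to a subsequence along which (2.2) holds.*

*(a) $\mathcal C$ is multiplication by a symmetric matrix field with $c\le\mathcal C(x_1)\le C$, where $c,C>0$ depend only on $c_0$ and $\omega$.*

*Define $Q^*(x_1,m)=\mathcal C(x_1)^{-1}m\cdot m$ and*
$$\mathcal I(\mathsf s)=\min\Big\{\frac12\int_0^LQ^*(x_1,m)\,dx_1:\ m\text{ is a strain of }\mathsf s\Big\}.$$
*Then the following hold for every $\alpha\ge2$.*

*(b) If $\sup_h\mathcal I_h(y_h)<\infty$, a subsequence of $(y_h)$ converges to a state after composition with rigid motions.*

*(c) If $y_h\to\mathsf s$, then $\liminf\mathcal I_h(y_h)\ge\mathcal I(\mathsf s)$.*

*(d) For every state $\mathsf s$ there are bi-Lipschitz embeddings $y_h:\overline\Omega\to\mathbb R^3$ with*
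$$y_h\to\mathsf s,\qquad\mathcal I_h(y_h)\to\mathcal I(\mathsf s),\qquad\|\operatorname{dist}(\nabla_hy_h,SO(3))\|_\infty\le\delta\Lambda^2 .$$

A subsequence is needed in general, because the materials for different $h$ are unrelated.

**Theorem 2.**

*(i) If $Q_h=Q$ and $\kappa_h=\kappa$ do not depend on $h$, then (2.2) holds for the whole sequence, and*
$$Q^*(x_1,m)=\min_{\beta\in H^1(\omega;\mathbb R^3)}\int_\omega Q(x,\Sigma(m,\beta))+\kappa(x)(\operatorname{tr}\Sigma(m,\beta))^2\,d\tilde x. \tag{2.3}$$

*(ii) Let $\mathcal C_h^n$ be the compliance obtained by replacing $\kappa_h$ with $\min(\kappa_h,n)$, where $n>0$. Then $0\le\mathcal C_h^n-\mathcal C_h\le C/n$ with $C=C(c_0,\omega)$. Limit densities along a common subsequence thus satisfy*
$$0\le Q^*(x_1,m)-Q_n^*(x_1,m)\le C|m|^2/n.$$
*If $\operatorname{ess\,inf}\kappa_h\to\infty$ at any rate, the limit is the same as for $\kappa_h\equiv\infty$.*

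*(iii) Let $\kappa_h\equiv\infty$ and $Q_h(x,G)=2\mu(x_1/\varepsilon_h)|\operatorname{sym}G|^2$, where $\mu$ is measurable and periodic and $\varepsilon_h/h\to0$. Then (2.2) holds for the whole sequence, and*
$$Q^*(A,a)=3\overline\mu\int_\omega(a+A_{12}x_2+A_{13}x_3)^2\,d\tilde x+\underline\mu\,A_{23}^2\min_{\varphi\in H^1(\omega)}\int_\omega|(x_3,-x_2)+\tilde\nabla\varphi|^2\,d\tilde x .$$
*Here $\overline\mu$ and $\underline\mu$ are the arithmetic and harmonic means of $\mu$.*

For $W_h=W_0$ and $\kappa_h\equiv\infty$, formula (2.3) is the density of [8], and $\min_aQ^*(A,a)=Q^*(A,0)$ by [8, Remark 2.6]. So Theorems 1 and 2(i) contain both main theorems of [8].

The rate in (ii) is sharp. In the isotropic case with Lamé constants $\lambda,\mu$, the two Young moduli differ by $\mu^2/(\lambda+\mu+n)$; see [8, Example 2.8].

The key tool is the following.

**Theorem 3.** *There are absolute constants $\lambda_0,C>0$ with this property. Let $\psi\in H^1_{\rm loc}(\mathbb R^3;\mathbb R^3)$ with $\nabla\psi\in L^2(\mathbb R^3)$, and let $0<\lambda\le\lambda_0$. Then there are a measurable $\theta:\mathbb R^3\to[0,1]$ and a bi-Lipschitz homeomorphism $\Phi$ of $\mathbb R^3$ such that*
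$$\det\nabla\Phi=1+\theta\operatorname{div}\psi\ \text{ a.e.},\qquad\|\nabla\Phi-I\|_\infty\le C\lambda,\qquad\int(1-\theta)\le C\lambda^{-2}\|\nabla\psi\|^2,$$
$$\|\nabla\Phi-I-\nabla\psi\|\le C\lambda\|\nabla\psi\|+C\|(1-\theta)\nabla\psi\|.$$

In particular, $\Phi$ preserves volume exactly wherever $\operatorname{div}\psi=0$, however irregular that set is.

## 3. Proof of Theorem 3

Let $P_t=e^{t\Delta}$. For matrix fields define
$$\widehat{\mathcal HF}(\zeta)=\hat F(\zeta)\,\zeta\otimes\zeta/|\zeta|^2 .$$
This is the orthogonal projection of $L^2$ onto gradients. It is bounded on $L^p$ for $1<p<\infty$, by the Calderón–Zygmund theorem. The Fourier transform of a gradient has the form $b(\zeta)\otimes\zeta$, so the symbol gives
$$\operatorname{tr}\mathcal H(gI)=g,\qquad \mathcal H\big((\operatorname{div}\psi)I+\nabla\psi-\nabla\psi^T\big)=\nabla\psi. \tag{3.1}$$
Apart from $\mathcal H$, the notation of this section is local. We begin with a square function estimate of classical type.

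**Lemma 4.** *Let $0<\tau<T$, and let $b_s(x)$ be smooth on $[\tau,T]\times\mathbb R^3$ with*
$$[b]^2:=\sum_{j=0}^2\int_\tau^Ts^j\|\nabla^jb_s\|^2ds<\infty.$$
*Then $U_t=\nabla\int_t^Tb_s\,ds$ satisfies $\big\|\sup_t|U_t|\big\|\le C[b]$, with an absolute constant.*

*Proof.* Set $b_s=0$ for $s\notin[\tau,T]$, so that $U_t$ is defined for all $t\ge0$. Let
$$Z(\zeta)^2=\int_0^\infty(1+s^2|\zeta|^4)|\hat b_s(\zeta)|^2ds .$$
Then $\|Z\|\le[b]$. For $0\le t<t'\le\infty$, Cauchy–Schwarz gives
$$|\hat U_t-\hat U_{t'}|\le Z\Big(\int_{t|\zeta|^2}^{t'|\zeta|^2}\frac{d\rho}{1+\rho^2}\Big)^{1/2}.$$
In particular $\|U_0\|\le C[b]$.

Put $D_t=U_t-P_tU_0=(1-P_t)U_t+P_t(U_t-U_0)$. The same inequality gives $|\hat D_t|^2\le CZ^2\min(\rho,1/\rho)$ with $\rho=t|\zeta|^2$. Also $\partial_tD_t=-\nabla b_t-\Delta P_tU_0$. By Plancherel,
$$\int_0^\infty\big(t^{-1}\|D_t\|^2+t\|\partial_tD_t\|^2\big)\,dt\le C[b]^2.$$
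Since $D_t(x)\to0$ as $t\to\infty$, we have pointwise
$$\sup_t|D_t|^2\le\int_0^\infty(t^{-1}|D_t|^2+t|\partial_tD_t|^2)\,dt.$$
Finally, $\|\sup_t|P_tU_0|\|\le C\|U_0\|$ by the Hardy–Littlewood maximal theorem. ∎

**Step 1: a flow through the scales.** Let
$$F_0=(\operatorname{div}\psi)I+\nabla\psi-\nabla\psi^T,\qquad F=F_0\mathbf 1_{\{|F_0|\le\lambda\}}.$$
Then $F=gI+S$, where $S$ is skew, $g=\mathbf 1_{\{|F_0|\le\lambda\}}\operatorname{div}\psi$ and $|g|\le\lambda$.

Fix $\tau\in(0,1)$ and put $T=1/\tau$. For measurable $\vartheta:\mathbb R^3\to[0,1]$ and $t\in[\tau,T]$, define
$$f_t=1+P_t(\vartheta g),\qquad w_t=-\operatorname{div}P_t(\vartheta F),\qquad V_t=w_t/f_t,$$
where the divergence acts on rows. The double divergence of a skew field vanishes, so
$$\partial_tf_t+\operatorname{div}(f_tV_t)=0.$$
For $\lambda\le\frac12$, the Gaussian kernel bounds give
$$|\nabla^j(f_t-1)|\le C_j\lambda t^{-j/2},\qquad|\nabla^jV_t|\le C_j\lambda t^{-(j+1)/2}. \tag{3.2}$$
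At distance $d>0$ from $\operatorname{supp}\vartheta$ they also give
$$|\nabla V_t|\le C\lambda t^{-1}e^{-d^2/(16t)}\le C\lambda d^{-2}. \tag{3.3}$$

Let $X_{t,s}$ be the flow of $V$ from time $t$ to time $s$, and put $Y_t=X_{t,T}$. The flow property and Liouville's formula give
$$\partial_tY_t+\nabla Y_t\,V_t=0,\qquad Y_T=\mathrm{id},\qquad f_T(Y_t)\det\nabla Y_t=f_t. \tag{3.4}$$

**Step 2: choice of the cutoff.** The function
$$N_\vartheta(x)=\max_{\tau\le t\le T}|\nabla Y_t(x)-I|$$
is continuous. Choose a continuous $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Consider the map $\vartheta\mapsto\chi(N_\vartheta/\lambda)$ on the set $\{0\le\vartheta\le1\}\subset L^\infty$. This set is convex, and it is compact and metrizable in the weak\* topology.

Suppose $\vartheta_n\to\vartheta$ weakly\*. Then the corresponding velocities and their spatial derivatives converge pointwise on $[\tau,T]\times\mathbb R^3$. By equicontinuity they converge locally uniformly, and hence so do the flows and their gradients. The map is therefore continuous.

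By the Schauder–Tychonoff theorem there is a fixed point $\vartheta=\chi(N_\vartheta/\lambda)$. It is a continuous function, and
$$N_\vartheta\le2\lambda\ \text{ on }K:=\operatorname{supp}\vartheta,\qquad\vartheta=1\ \text{ on }\{N_\vartheta\le\lambda\}. \tag{3.5}$$
The set $K$ is nonempty, since $\vartheta=0$ would give $N_\vartheta=0$.

**Step 3: uniform bounds.** Taking suprema over $[\tau,T]\times\mathbb R^3$, set
$$\nu_1=\sup|\nabla Y_t-I|,\qquad\nu_2=\sup t^{1/2}|\nabla^2Y_t|,\qquad\nu_3=\sup t|\nabla^3Y_t|.$$
The sum $\nu=\nu_1+\nu_2+\nu_3$ is finite by Gronwall's inequality. We claim that $\nu\le C\lambda$, independently of $\tau$.

For $j=2,3$, differentiate the transport equation in (3.4) $j$ times. By (3.2),
$$|(\partial_t+V_t\cdot\nabla)\nabla^jY_t|\le C\sum_{i=1}^j|\nabla^iY_t||\nabla^{j+1-i}V_t|\le C\lambda(1+\nu)t^{-(j+1)/2}.$$
Integrate along trajectories up to time $T$, where $\nabla^jY_T=0$. This gives
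$$\nu_2+\nu_3\le C\lambda(1+\nu). \tag{3.6}$$

To bound $\nu_1$, fix $(t,x)$ and let $d=\operatorname{dist}(x,K)$. If $d\le2\sqrt t$, compare with a nearest point of $K$ and use (3.5) to get
$$|\nabla Y_t(x)-I|\le2\lambda+2\nu_2. \tag{3.7}$$
This also holds trivially if $t=T$.

In the remaining case put $s=\min(d^2,T)>t$. By (3.2), the trajectory starting at $x$ moves by at most $C\lambda d\le d/2$ during $[t,s]$, provided $\lambda_0$ is small. Then (3.3) and Gronwall's inequality give $|\nabla X_{t,s}(x)-I|\le C\lambda$. Moreover, (3.7) applies at the point $(s,X_{t,s}(x))$. Since $Y_t=Y_s\circ X_{t,s}$, we obtain in all cases
$$\nu_1\le C(\lambda+\nu_2).$$
Together with (3.6) this gives $\nu\le C\lambda(1+\nu)$. For small $\lambda_0$ the claim follows.

**Step 4: $L^2$ bounds.** By (3.4),
$$Y_t-\mathrm{id}=\int_t^T(w_s+B_sw_s)\,ds,\qquad B_s=f_s^{-1}\nabla Y_s-I.$$
Step 3 and (3.2) give $|\nabla^jB_s|\le C\lambda s^{-j/2}$ for $j=0,1,2$. Plancherel and the product rule then give
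$$[w]\le C\|F\|,\qquad[Bw]\le C\lambda\|F\|.$$
By Lemma 4, $\|N_\vartheta\|\le C\|F\|$. So (3.5) and Chebyshev's inequality imply
$$\int(1-\vartheta)\le C\lambda^{-2}\|F\|^2. \tag{3.8}$$
In Fourier variables one checks that $\nabla\int_\tau^Tw_s\,ds=(P_\tau-P_T)\mathcal H(\vartheta F)$. Lemma 4, applied to $Bw$, now gives
$$\|\nabla Y_\tau-I-(P_\tau-P_T)\mathcal H(\vartheta F)\|\le C\lambda\|F\|. \tag{3.9}$$

**Step 5: the limit $\tau\to0$.** Along a sequence $\tau\to0$, the fixed points converge weakly\* to some $\vartheta_0$. Along a further subsequence, the maps $Y_\tau-Y_\tau(0)$ converge locally uniformly to some $\Phi$, with weak\* convergence of the gradients. We have $\|\nabla\Phi-I\|_\infty\le C\lambda\le\frac12$, so $\Phi$ is a bi-Lipschitz homeomorphism of $\mathbb R^3$.

Since $g\in L^2$, we have $f_T\to1$ uniformly. Also $f_\tau\to1+\vartheta_0g$ in distributions. By (3.4) and the weak continuity of Jacobians,
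$$\det\nabla\Phi=1+\vartheta_0g.$$
Estimate (3.8) passes to $\vartheta_0$. The self-adjoint operators $P_\tau-P_T$ converge strongly to the identity on $L^2$. Hence (3.9) gives
$$\|\nabla\Phi-I-\mathcal H(\vartheta_0F)\|\le C\lambda\|F\|.$$

Put $\theta=\vartheta_0\mathbf 1_{\{|F_0|\le\lambda\}}$. Then $\vartheta_0g=\theta\operatorname{div}\psi$, and
$$\int(1-\theta)\le\int(1-\vartheta_0)+\lambda^{-2}\|F_0\|^2.$$
By (3.1), $\|\nabla\psi-\mathcal H(\vartheta_0F)\|\le\|(1-\theta)F_0\|$. Since $|F_0|\le C|\nabla\psi|$, Theorem 3 follows. ∎

## 4. Linear strains in a thin rod

The operator $D_h=h\nabla_h$ is the ordinary gradient in the stretched variables $\xi=(x_1/h,\tilde x)$. In these variables the rod is $(0,\ell)\times\omega$, with $\ell=L/h$. Norms refer to $dx=h\,d\xi$ unless stated otherwise. Let $\mathcal H_h$ denote $\mathcal H$ acting in the variables $\xi$. Its $L^p$ operator norms do not depend on $h$.

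Divide $(0,\ell)$ into equal cells with length in $[1,2]$. Let $J_i$ be the union of the cells adjacent to the $i$-th node. Fix a smooth partition of unity $(\rho_i)$ on $(0,\ell)$, with $\rho_i=0$ outside $J_i$ and with derivative bounds independent of $i$ and $h$.

For $k=(q,A):(0,L)\to\mathbb R^3\times\mathbb R^{3\times3}_{\rm skew}$ in $L^2$, and $\phi\in H^1(\Omega;\mathbb R^3)$, put
$$\mathsf G(k)=(q+A\bar x)\otimes e_1,\qquad\Sigma_h(k,\phi)=\operatorname{sym}(\mathsf G(k)+D_h\phi).$$
Then $\Sigma_h(k,\phi)\in\mathcal S_h$. Indeed, if $B$ is skew with $hB'=A$, and $hb'=Be_1+q$, then $D_h(b+B\bar x)=B+\mathsf G(k)$. Moreover,
$$\Sigma_h(k,\phi)=\Sigma\big((A,q_1),\ \phi+(q\cdot\bar x)e_1\big)+\operatorname{sym}(h\partial_1\phi\otimes e_1). \tag{4.1}$$
The last term tends weakly to $0$ whenever $\phi$ and $D_h\phi$ stay bounded in $L^2$.

The next lemma is a variant of Griso's decomposition [12].

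**Lemma 5.** *Every $E\in\mathcal S_h$ equals $\Sigma_h(k,\phi)$ on $\Omega$ for some $k\in H^2(\mathbb R)$ and $\phi\in H^1(\mathbb R^3)$ with*
$$\|k\|+\|hk'\|+\|h^2k''\|+\|\phi\|+\|D_h\phi\|\le C\|E\|.$$

*Proof.* Work in the variables $\xi$, and write $E=\operatorname{sym}\nabla\psi$. Korn's inequality gives infinitesimal rigid motions $r_i$ with
$$\|\psi-r_i\|_{H^1(J_i\times\omega)}\le C\|E\|_{L^2(J_i\times\omega)}.$$
Then $\phi=\sum\rho_i(\psi-r_i)$ satisfies the required bound on the rod. Over the cell $J_i\cap J_{i+1}$,
$$E-\operatorname{sym}\nabla\phi=\operatorname{sym}\big(\rho_{i+1}'(r_{i+1}-r_i)\otimes e_1\big).$$
Here $\rho_{i+1}'(r_{i+1}-r_i)$ has the form $q(\xi_1)+A(\xi_1)\bar x$ with $A$ skew. This defines a smooth $k$. Its $H^2$ norm on the cell is controlled by the $L^2$ norm of $r_{i+1}-r_i$ over that cell, and we sum over cells.

Finally, extend $k$ and $\phi$. The extension operators can be chosen with norms independent of $\ell\ge1$. ∎

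**Lemma 6.** *For every $Z\in L^2(\Omega;\mathbb R^{3\times3}_{\rm sym})$ there is $E\in\mathcal S_h$ with $\operatorname{tr}E=\operatorname{tr}Z$ and $\|E-Z\|\le C\operatorname{dist}(Z,\mathcal S_h)$.*

*Proof.* Let $E'$ be the point of $\mathcal S_h$ nearest to $Z$. Extend $g=\operatorname{tr}(Z-E')$ by zero, and take $E=E'+\mathcal H_h(gI)|_\Omega$. The added field is a symmetric gradient with trace $g$, by (3.1), and its norm is at most $\|g\|$. ∎

Let $\mathcal S_0=L^2(0,L;\mathbb V)$. We record two consequences.

- **(S1)** Weak limits of sequences $E_h\in\mathcal S_h$ lie in $\mathcal S_0$. This follows from Lemma 5 and (4.1).
- **(S2)** Every $E\in\mathcal S_0$ is a strong limit of fields $E_h\in\mathcal S_h$ with $\operatorname{tr}E_h=\operatorname{tr}E$. Indeed, (4.1) gives $\operatorname{dist}(E,\mathcal S_h)\to0$ when $E=\Sigma(m,\beta)$ with $m,\beta$ smooth. By density this holds for all $E\in\mathcal S_0$, and Lemma 6 applies.

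**Proof of Theorem 1(a).** Let $\varphi\in C^1([0,L])$. We have
$$\varphi\Sigma_h(k,\phi)=\Sigma_h(\varphi k,\varphi\phi)-h\varphi'\operatorname{sym}(\phi\otimes e_1).$$
Fix $\sigma,\hat\sigma\in L^2(0,L;\mathbb M)$. By Lemmas 5 and 6, $\varphi E_h^{\hat\sigma}$ differs from an element of $\mathcal S_h$ by a *trace-free* field of norm $O(h)$. Test the Euler–Lagrange equation of $E_h^\sigma$ with that element. With $b_h$ the bilinear form of $2\mathcal L_h$, we obtain
$$\langle\sigma,\varphi\,\mathcal C_h\hat\sigma\rangle=b_h(E_h^\sigma,\varphi E_h^{\hat\sigma})+O(h),$$
where the error does not involve $\kappa_h$.

The main term on the right is symmetric in $\sigma$ and $\hat\sigma$. Hence the self-adjoint operator $\mathcal C$ commutes with multiplication by $\varphi$. It is therefore multiplication by the symmetric matrix whose columns are the images of the constant basis vectors. The upper bound follows from the uniform bound on $\mathcal C_h$.

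For the lower bound, given $m=(A,a)\in L^2$, take
$$\beta=-\big((a+A_{12}x_2)x_3+\tfrac12A_{13}x_3^2\big)e_3.$$
Then $\Sigma(m,\beta)$ is trace-free. By (S2) and (2.1),
$$\tfrac12\langle\mathcal C\sigma,\sigma\rangle\ge\langle\sigma,m\rangle-C\|m\|^2.$$
Choosing $m=\sigma/(2C)$ finishes the proof. ∎

### Removing concentrations

Call $(f_h)$ *2-equi-integrable* if it is bounded in $L^2$ and
$$\lim_{M\to\infty}\limsup_h\int_{\{|f_h|>M\}}|f_h|^2=0.$$
Equivalently, for each $\epsilon>0$ it is the sum of a sequence bounded in $L^2\cap L^4$ and a sequence whose $L^2$ norm is eventually at most $\epsilon$. The property is therefore preserved by sums, and by linear operators that are uniformly bounded on $L^2$ and $L^4$.

We use the truncation device of [10]. If $(f_h)$ is bounded in $L^2$, then along a subsequence there are levels $M_h\to\infty$, with $M_h\le\Lambda$, such that
$$f_h^\flat=f_h\mathbf 1_{\{|f_h|\le M_h\}}$$
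is 2-equi-integrable. To see this, arrange that $c_j=\lim_h\int_{\{|f_h|\le j\}}|f_h|^2$ exists for every integer $j\geq1$. Then let $M_h$ grow so slowly that $\|f_h^\flat\|^2\to\sup_jc_j$. By Chebyshev's inequality, we also have $f_h-f_h^\flat\to0$ in $L^{3/2}$.

**Lemma 7.** *Let $E_h\in\mathcal S_h$ be bounded in $L^2$. Let $Z_h$ be symmetric and 2-equi-integrable on $\Omega$, with $Z_h-E_h\to0$ in measure. Along a subsequence there are $k_h=(q_h,A_h)$ on $\mathbb R$ and $\phi_h\in H^1_{\rm loc}(\mathbb R^3;\mathbb R^3)$ such that, with $\hat E_h=\Sigma_h(k_h,\phi_h)$:*

1. *$\operatorname{tr}\hat E_h=\operatorname{tr}Z_h$ and $\hat E_h-Z_h\to0$ in $L^2(\Omega)$. In particular $\mathcal L_h(\hat E_h)=\mathcal L_h(Z_h)+o(1)$.*
2. *$k_h$ and $hk_h'$ are 2-equi-integrable on $\mathbb R$, and $D_h\phi_h$ is 2-equi-integrable on $\mathbb R^3$.*
3. *$|k_h|+|hk_h'|+|h^2k_h''|\le C\Lambda$.*
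4. *$\Pi\hat E_h-\Pi E_h\rightharpoonup0$ and $(A_h,q_{h,1})-\Pi E_h\rightharpoonup0$ in $L^2(0,L)$.*

*Proof.* Write $E_h=\Sigma_h(k_h^0,\phi_h^0)$ as in Lemma 5. The sequence $l_h=k_h^0-h^2(k_h^0)''$ is bounded in $L^2$, and $k_h^0=\varrho_h*l_h$ with $\varrho_h=(2h)^{-1}e^{-|x_1|/h}$. Define
$$k_h=\varrho_h*l_h^\flat,\qquad D_h\phi_h^1=\mathcal H_h\big((D_h\phi_h^0)^\flat\big).$$
We have $\|\varrho_h\|_1=\|h\varrho_h'\|_1=1$ and $h^2k_h''=k_h-l_h^\flat$. So properties 2 and 3 hold for $(k_h,\phi_h^1)$.

Both $k_h-k_h^0$ and $D_h\phi_h^1-D_h\phi_h^0$ tend to $0$ in $L^{3/2}$. Thus $Z_h-\Sigma_h(k_h,\phi_h^1)\to0$ in measure on $\Omega$, and hence in $L^2(\Omega)$ by Vitali's theorem. Let $g_h$ be the trace of this difference, extended by zero, and set
$$D_h\phi_h=D_h\phi_h^1+\mathcal H_h(g_hI).$$
This gives property 1 and preserves property 2.

Finally, $\hat E_h-E_h$ and $k_h-k_h^0$ are bounded in $L^2$ and tend to $0$ in measure, so they tend to $0$ weakly. Property 4 follows from this and (4.1) applied to $(k_h^0,\phi_h^0)$. ∎

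## 5. Compactness and the lower bound

Given deformations $y_h$, call $R_h\in H^1(0,L;SO(3))$ *adapted frames* if
$$G_h=\delta^{-1}(R_h^T\nabla_hy_h-I)\quad\text{and}\quad A_h=\eta^{-1}R_h^TR_h'$$
are bounded in $L^2$. In this section put $\gamma_h=\int_\omega y_h$ and $q_h=\int_\omega G_he_1$, so that $\gamma_h'=R_h(e_1+\delta q_h)$. Applying a rigid motion to $y_h$, and its rotation to $R_h$, leaves $G_h$ and $A_h$ unchanged.

**Lemma 8.** *Let $R_h$ be adapted frames, and suppose $\big(A_h,\int_\omega(G_h)_{11}\big)\rightharpoonup m=(A,a)$.*

*(a) If $y_h\to\mathsf s$, then $m$ is a strain of $\mathsf s$.*

*(b) If $m$ is a strain of $\mathsf s$, then $y_h\to\mathsf s$ after suitable rigid motions. The rotated frames converge uniformly, to $R$ if $\alpha=2$ and to $I$ if $\alpha>2$.*

*Proof.* Let $\alpha=2$. Then $R_h$ is bounded in $H^1$. The differences $\nabla_hy_h-R_h$, $y_h-\gamma_h$ and $\gamma_h'-R_he_1$ tend to $0$ in $L^2$. Every weak $H^1$ cluster point of $R_h$ is a uniform cluster point and solves $R'=RA$. This proves (a). For (b), normalize $R_h(0)=R(0)$ and $\gamma_h(0)=u(0)$, and use uniqueness for this linear equation.

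Let $\alpha>2$. Put $B_h=(R_h-I)/\eta$, $v_h=\tilde\gamma_h/\eta$ and $z_h=(\gamma_{h,1}-x_1)/\delta$. Using $(R_h)_{11}-1=-\frac12|R_he_1-e_1|^2$, we find
$$\begin{aligned}B_h'&=R_hA_h,&\eta^{-1}(\nabla_hy_h-I)&=B_h+hR_hG_h,\\ v_h'&=(B_he_1+hR_hq_h)_{2,3},&z_h'&=(R_hq_h)_1-\tfrac12h^{\alpha-3}|B_he_1|^2.\end{aligned}\tag{5.1}$$

In case (a), $B_h\to B$ in $L^2$ and $B_h$ is bounded in $H^1$. So $B_h\to B$ and $R_h\to I$ uniformly, and we pass to the limit in (5.1).

In case (b), normalize $R_h(0)=\exp(\eta B(0))$, $v_h(0)=v(0)$ and, if $\alpha\ge3$, $z_h(0)=z(0)$. Again $B_h$ is bounded in $H^1$ and $R_h\to I$ uniformly. Then (5.1) gives $B_h\to B$ uniformly, and the remaining convergences follow. ∎

**Lemma 9.** *If $\sup_h\mathcal I_h(y_h)<\infty$, there are adapted frames and fields $E_h\in\mathcal S_h$ with*
$$\|\operatorname{sym}G_h-E_h\|\to0,\qquad\Pi E_h-(A_h,q_{h,1})\rightharpoonup0.$$

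*Proof.* We use the rigidity theorem [11]. On a bounded connected Lipschitz domain $U$, every $Y\in H^1(U;\mathbb R^3)$ admits a rotation $R$ with
$$\|\nabla Y-R\|\le C(U)\|\operatorname{dist}(\nabla Y,SO(3))\|.$$
The constant is uniform over the domains $J_i\times\omega$.

Apply this to $Y(\xi)=y_h(x)/h$. By (W1) we get rotations $R^i$ with
$$\sum_i\int_{J_i\times\omega}|\nabla Y-R^i|^2d\xi+\sum_i|R^{i+1}-R^i|^2\le C\delta^2/h\le Ch.$$
Let $R_h$ be the nearest-point projection of $\sum\rho_iR^i$ onto $SO(3)$. These are adapted frames, and $\|\delta A_h\|_\infty\le Ch^{1/2}$.

Define $\phi_h$ by $y_h=\gamma_h+hR_h\bar x+h\delta R_h\phi_h$. Differentiation gives
$$G_h=\mathsf G(q_h,A_h)+D_h\phi_h+\delta(A_h\phi_h)\otimes e_1.$$
The last two columns show that $\tilde\nabla\phi_h$ is bounded in $L^2$. Since $\phi_h$ has mean zero on each slice, $\phi_h$ is bounded too. So the last term tends to $0$ in $L^2$, and $D_h\phi_h$ is bounded. Take $E_h=\Sigma_h((q_h,A_h),\phi_h)$ and use (4.1). ∎

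**Proof of Theorem 1(b).** Apply Lemma 9, extract a weak limit $m$ of $(A_h,q_{h,1})$, and apply Lemma 8(b). ∎

*Comparison with the convergence in [8].* For $\alpha=2$ the two notions clearly agree. Let $\alpha>2$, and let $y_h\to\mathsf s$ with bounded energy. By (5.1), $v_h\to v$ in $H^1$, and $z_h\rightharpoonup z$ in $H^1$ if $\alpha\ge3$.

The twist function of [8] is a fixed multiple of $\delta^{-1}\int_\omega y_h\cdot(0,-x_3,x_2)$. Its derivative has norm at most $C\|G_h\|$. By Poincaré's inequality, $\delta^{-1}(y_h-\gamma_h-h\bar x)\to B\bar x$ in $L^2$. So the twist function converges weakly in $H^1$ to $B_{32}$, as required in [8].

**Proof of Theorem 1(c).** We may assume that $\mathcal I_h(y_h)$ has a finite limit. Apply Lemma 9 and pass to a subsequence with $\Pi E_h\rightharpoonup m$. By Lemma 8(a), $m$ is a strain of $\mathsf s$.

Write $G_h^\flat=\chi_hG_h$, where $\chi_h=\mathbf 1_{\{|G_h|\le M_h\}}$. Let $j_h=(\det\nabla_hy_h-1)/\delta$. Where $\chi_h=1$ we have $j_h=\operatorname{tr}G_h+O(\delta\Lambda^2)$. Hence
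$$Z_h=\chi_h\big(\operatorname{sym}G_h+\tfrac13(j_h-\operatorname{tr}G_h)I\big)$$
is 2-equi-integrable and $Z_h-E_h\to0$ in measure. Its trace is exactly $\chi_hj_h$.

Discard the energy on $\{\chi_h=0\}$, and use frame indifference and (W2) on the rest. This gives $\mathcal I_h(y_h)\ge\mathcal L_h(Z_h)-o(1)$.

Let $\hat E_h$ be given by Lemma 7, and put $\sigma=\mathcal C^{-1}m$. By (2.1),
$$\mathcal I_h(y_h)+o(1)\ge\mathcal L_h(\hat E_h)\ge\langle\sigma,\Pi\hat E_h\rangle-\tfrac12\langle\mathcal C_h\sigma,\sigma\rangle.$$
The right side tends to $\frac12\int_0^LQ^*(x_1,m)\,dx_1\ge\mathcal I(\mathsf s)$. ∎

## 6. Recovery sequences: proof of Theorem 1(d)

Fix a state $\mathsf s$ and a strain $m$ attaining $\mathcal I(\mathsf s)$. If $\alpha=2$, assume until Step 5 that $u$ is injective on $[0,L]$. We first construct $y_h$ along a subsequence.

**Step 1: linear data.** Put $\sigma=\mathcal C^{-1}m$ and $E_h=E_h^\sigma$. Then $\Pi E_h\rightharpoonup m$ and $\mathcal L_h(E_h)\to\mathcal I(\mathsf s)$. Apply Lemma 7 with $Z_h=E_h^\flat$, noting that $\mathcal L_h(E_h^\flat)\le\mathcal L_h(E_h)$. We obtain $k_h=(q_h,A_h)$ and $\phi_h$ with
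$$\limsup\mathcal L_h(\hat E_h)\le\mathcal I(\mathsf s),\qquad\Pi\hat E_h\rightharpoonup m,\qquad(A_h,q_{h,1})\rightharpoonup m. \tag{6.1}$$

**Step 2: the deformation.** We work in the variables $\xi$, and a dot denotes $d/d\xi_1$. Solve
$$\dot R_h=\delta R_hA_h,\qquad \dot c_h=R_h(e_1+\delta q_h)$$
on $\mathbb R$, with $R_h(0)=I$ and $c_h(0)=0$. The tube map $\Gamma(\xi)=c_h(\xi_1)+R_h(\xi_1)\bar\xi$ satisfies
$$\nabla\Gamma=R_h(I+\delta\mathsf G(k_h)),\qquad\det\nabla\Gamma=1+\delta\operatorname{tr}\mathsf G(k_h).$$

Take an open disc $\omega'\supset\overline\omega$ and a function $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on $\omega'$. As in [5, 8], we cancel the Jacobian of $\Gamma$ by a change of the third variable. Put
$$p_h=\chi(\tilde\xi)\Big(\big(q_{h,1}+(A_h)_{12}\xi_2\big)\xi_3+\tfrac12(A_h)_{13}\xi_3^2\Big)e_3,\qquad\Xi=\mathrm{id}+\delta p_h.$$
By Lemma 7, $p_h$ and its first two $\xi$-derivatives are $O(\Lambda)$, and $D_hp_h$ is 2-equi-integrable on $\mathbb R^3$. In particular $\Xi$ is a diffeomorphism of $\mathbb R^3$. On $\mathbb R\times\omega'$,
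$$\operatorname{div}p_h=\operatorname{tr}\mathsf G(k_h),\qquad\det\nabla\Xi=\det\nabla\Gamma. \tag{6.2}$$

Apply Theorem 3 in the variables $\xi$, with
$$\psi=\delta(\phi_h+p_h),\qquad\lambda=\delta\Lambda.$$
The resulting $\theta$ satisfies $\int(1-\theta)\,dx\le C\Lambda^{-2}\to0$. By 2-equi-integrability, $\|(1-\theta)D_h(\phi_h+p_h)\|\to0$. Therefore
$$\|\delta^{-1}(\nabla\Phi-I)-D_h(\phi_h+p_h)\|\to0,\qquad\|\nabla\Phi-I\|_\infty\le C\delta\Lambda. \tag{6.3}$$

By Sobolev's inequality on $\mathbb R^3$, we may subtract a constant from $\Phi$ so that
$$\|\Phi-\mathrm{id}\|_{L^6(d\xi)}\le C\|\nabla\Phi-I\|_{L^2(d\xi)}\le C\delta h^{-1/2}.$$
Combined with the Lipschitz bound on unit balls, this gives $\|\Phi-\mathrm{id}\|_\infty\le Ch^{1/2}$. Thus the bi-Lipschitz map $\Psi=\Xi^{-1}\circ\Phi$ satisfies
$$\|\Psi-\mathrm{id}\|_\infty\le Ch^{1/2}. \tag{6.4}$$
In particular, $\Psi$ maps the closed rod into the convex set $U_h=[-1,\ell+1]\times\omega'$. Define
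$$y_h(x)=h\,\Gamma(\Psi(\xi)).$$

**Step 3: energy and convergence.** By the chain rule,
$$\nabla_hy_h=R_h(\Psi_1)\,\big(I+\delta\mathsf G(k_h)(\Psi)\big)\big(I+\delta\nabla p_h(\Psi)\big)^{-1}\nabla\Phi.$$
By (6.2), the determinants of the two middle factors cancel. So almost everywhere in $\Omega$,
$$\det\nabla_hy_h=\det\nabla\Phi=1+\delta\,\theta\operatorname{tr}\hat E_h. \tag{6.5}$$

The first three factors are $C\delta\Lambda$-Lipschitz functions of $\Psi\in U_h$. By (6.4), replacing $\Psi(\xi)$ with $\xi$ in them costs $O(\delta\Lambda h^{1/2})$. Expanding the product, we find that $G_h=\delta^{-1}(R_h^T\nabla_hy_h-I)$ satisfies, uniformly on $\Omega$,
$$G_h=\mathsf G(k_h)-D_hp_h+\delta^{-1}(\nabla\Phi-I)+O(\Lambda h^{1/2}+\delta\Lambda^2).$$
By (6.3),
$$\|G_h\|_\infty\le C\Lambda,\qquad\|G_h-\mathsf G(k_h)-D_h\phi_h\|_{L^2(\Omega)}\to0. \tag{6.6}$$
This gives the $L^\infty$ bound in Theorem 1(d).

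By (6.5) and $0\le\theta\le1$, we have pointwise
$$\delta^{-2}\kappa_h(\det\nabla_hy_h-1)^2\le\kappa_h(\operatorname{tr}\hat E_h)^2,$$
including where $\kappa_h=\infty$. Frame indifference, (W2) and (6.6) control the other term of the energy. Together with (6.1), they give
$$\mathcal I_h(y_h)\le\mathcal L_h(\hat E_h)+o(1)\le\mathcal I(\mathsf s)+o(1).$$

Viewed as functions of $x_1$, the $R_h$ are adapted frames with $\eta^{-1}R_h^TR_h'=A_h$. By (6.6), $\int_\omega(G_h)_{11}$ differs from the $a$-component of $\Pi\hat E_h$ by $o(1)$ in $L^2$. So (6.1) and Lemma 8(b) give $y_h\to\mathsf s$ after rigid motions, which we absorb into $\Gamma$.

**Step 4: injectivity.** If $\alpha>2$, put $(u,R)=(x_1e_1,I)$. Extend $R$ by constants outside $[0,L]$, and extend $u$ so that $u'=Re_1$. By Lemma 8(b), $\nabla\Gamma(\xi)-R(h\xi_1)\to0$ uniformly on $U_h$.

Choose $\epsilon>0$ so that $R$ oscillates by at most $\frac14$ on intervals of length $\epsilon$. For $\xi,\xi^*\in U_h$, integrate $\nabla\Gamma$ along the segment joining them.

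- If $h|\xi_1-\xi_1^*|\le\epsilon$, we get $|\Gamma(\xi)-\Gamma(\xi^*)|\ge\frac12|\xi-\xi^*|$.
- Otherwise, we get $h|\Gamma(\xi)-\Gamma(\xi^*)|=|u(h\xi_1)-u(h\xi_1^*)|+o(1)$. This is bounded below by a positive constant, because $u$ is injective on $[0,L]$.

Thus $\Gamma$ is bi-Lipschitz on $U_h$, and $y_h$ is a bi-Lipschitz embedding.

**Step 5: removing the two restrictions.** Let $\epsilon_h(\mathsf s)$ be the infimum of
$$d_h(y,\mathsf s)+(\mathcal I_h(y)-\mathcal I(\mathsf s))^+$$
over bi-Lipschitz embeddings satisfying the $L^\infty$ bound in (d). Steps 1–4 can be applied within any subsequence. Hence $\epsilon_h(\mathsf s)\to0$ along the whole sequence.

For $\alpha=2$, the functional $\mathcal I$ is continuous under $H^1$ convergence of $(u,R)$. By the triangle inequality, the set of states with $\epsilon_h(\mathsf s)\to0$ is closed in that topology. It remains to show that states with injective $u$ are dense.

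By mollifying $R$ and projecting onto $SO(3)$, we may assume that $(u,R)$ is smooth. The set
$$\{-(u(s)-u(t))/(s-t):s\ne t\}$$
is a smooth image of a two-dimensional set, so it is Lebesgue null in $\mathbb R^3$. For $b$ outside this set, the curve $u(x_1)+x_1b$ is injective. Dilate it to length $L$ and parametrize it by arclength. As $b\to0$, the resulting curves $u_b$ tend to $u$ in $C^2$. Gram–Schmidt applied to $(u_b',Re_2,Re_3)$ gives frames tending to $R$ in $C^1$.

So $\epsilon_h(\mathsf s)\to0$ for every state. Together with (c), this proves (d). ∎

## 7. Proof of Theorem 2

We first give a criterion. Let $\mathcal L_0$ have the same form as $\mathcal L_h$, with fixed coefficients $Q$ and $\kappa$. Suppose that:

- **(L1)** $\liminf\mathcal L_h(E_h)\ge\mathcal L_0(E)$ whenever $E_h\in\mathcal S_h$ and $E_h\rightharpoonup E$.
- **(L2)** Every $E\in\mathcal S_0$ with $\mathcal L_0(E)<\infty$ is a weak limit of fields $E_h\in\mathcal S_h$ with $\mathcal L_h(E_h)\to\mathcal L_0(E)$.

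By (S1) and the boundedness of the maximizers, the maxima in (2.1) then converge to
$$\max_{E\in\mathcal S_0}\big(\langle\sigma,\Pi E\rangle-\mathcal L_0(E)\big).$$
This problem can be solved slice by slice. Indeed, the slice maximizer has norm at most $C|\sigma(x_1)|$. It is measurable in $x_1$, being the weak limit as $n\to\infty$ of the Lax–Milgram solutions for the bounded coefficients $Q$ and $\min(\kappa,n)$.

The slice maximum is the Legendre transform, at $\sigma(x_1)$, of half the right side of (2.3). This identifies every cluster point $\mathcal C$. Hence (L1) and (L2) imply (2.2) for the whole sequence, and formula (2.3).

**(i)** Condition (L1) is weak lower semicontinuity, and (L2) follows from (S2).

**(ii)** Let $\mathcal L_h^n\le\mathcal L_h$ be the energy with coefficient $\min(\kappa_h,n)$. By (2.1), $\mathcal C_h^n\ge\mathcal C_h$.

Let $E$ be the maximizer for $\mathcal L_h^n$, so that $\|E\|\le C\|\sigma\|$. Put $g=\mathbf 1_{\{\kappa_h>n\}}\operatorname{tr}E$. The field $E-\mathcal H_h(gI)\in\mathcal S_h$ is trace-free on $\{\kappa_h>n\}$ and has the trace of $E$ elsewhere. Using it as a competitor in (2.1) gives
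$$\tfrac12\langle(\mathcal C_h^n-\mathcal C_h)\sigma,\sigma\rangle\le C\|\sigma\|\|g\|-\tfrac n2\|g\|^2\le\frac Cn\|\sigma\|^2.$$
The bound for the densities follows by inverting the limit matrices, using Theorem 1(a).

If $\kappa_h\ge n_h\to\infty$, then $\kappa_h$ and the constant $\infty$ have the same truncation at level $n_h$. Their compliances thus differ by $O(1/n_h)$.

**(iii)** Write $\mu_h=\mu(x_1/\varepsilon_h)$. We verify the criterion with $\kappa=\infty$ and
$$Q(E)=2\overline\mu\Big(E_{11}^2+\sum_{i,j\ge2}E_{ij}^2\Big)+4\underline\mu(E_{12}^2+E_{13}^2).$$

For (L1), let $E_h=\Sigma_h(k_h,\phi_h)\rightharpoonup E$ be trace-free and decomposed as in Lemma 5. Write $\mu_h-\overline\mu=\nu_h'$ with $|\nu_h|\le C\varepsilon_h$. For $i,j\ge2$ and $\varphi\in C_c^\infty(\Omega)$, two integrations by parts give
$$\int(\mu_h-\overline\mu)\,\partial_j\phi_{h,i}\,\varphi=\int\nu_h\,\partial_1(\phi_{h,i}\,\partial_j\varphi)=O(\varepsilon_h/h).$$
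So $\mu_h(E_h)_{ij}\rightharpoonup\overline\mu E_{ij}$ for $i,j\ge2$. By the trace constraint, the same holds for $i=j=1$.

Let $s=(E_h)_{ij}$ and $t=E_{ij}$. For the entries just treated, use $\mu_hs^2\ge2\mu_hst-\mu_ht^2$. For the other entries, use $\mu_hs^2\ge2\underline\mu st-\underline\mu^2t^2/\mu_h$. Integrating and passing to the limit proves (L1).

For (L2), let $E\in\mathcal S_0$. Define $Z_h$ by multiplying the entries $E_{1j}=E_{j1}$, $j=2,3$, by $\underline\mu/\mu_h$. Then $Z_h\rightharpoonup E$. If $E$ is trace-free, also $\mathcal L_h(Z_h)\to\mathcal L_0(E)$.

Choose $\pi_h$ with $\pi_h'=\underline\mu/\mu_h-1$ and $|\pi_h|\le C\varepsilon_h$. For smooth $E$,
$$Z_h-E=\operatorname{sym}\nabla_h\big(2\pi_h\,(0,E_{12},E_{13})\big)+O(\varepsilon_h/h).$$
By (S2), $\operatorname{dist}(Z_h,\mathcal S_h)\to0$. The maps $E\mapsto Z_h$ are linear and uniformly bounded, so this extends to all $E\in\mathcal S_0$ by density. Lemma 6 now gives (L2).

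It remains to evaluate (2.3). The entry $E_{11}=a+A_{12}x_2+A_{13}x_3$ is prescribed. Under the trace constraint, the pointwise optimal block $(E_{ij})_{i,j\ge2}$ is $-\frac12E_{11}I_2$. This block is affine in $\tilde x$, so it is the symmetric gradient of a quadratic polynomial. These entries contribute $3\overline\mu\int_\omega E_{11}^2$. Minimizing the remaining entries over $\beta_1$ gives the torsion term. ∎

## References

1. A. Avinyó, J. Solà-Morales, M. València, *On maps with given Jacobians involving the heat equation*, Z. Angew. Math. Phys. 54 (2003).
2. R. Bauer, S. Neukamm, M. Schäffner, *Derivation of a homogenized bending–torsion theory for rods with micro-heterogeneous prestrain*, J. Elasticity 141 (2020).
3. M. Bukal, M. Pawelczyk, I. Velčić, *Derivation of homogenized Euler–Lagrange equations for von Kármán rods*, J. Differential Equations 262 (2017).
4. D. Burago, B. Kleiner, *Separated nets in Euclidean space and Jacobians of biLipschitz maps*, Geom. Funct. Anal. 8 (1998).
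5. S. Conti, G. Dolzmann, *Γ-convergence for incompressible elastic plates*, Calc. Var. PDE 34 (2009).
6. A. M. Davie, B. Øksendal, *Analytic capacity and differentiability properties of finely harmonic functions*, Acta Math. 149 (1982).
7. L. De Masi, A. Marchese, *Lipschitz solvability of prescribed Jacobian and divergence for singular measures*, arXiv:2603.28912.
8. D. Engl, C. Kreisbeck, *Theories for incompressible rods: a rigorous derivation via Γ-convergence*, arXiv:2002.09886.
9. J. Fischer, O. Kneuss, *Bi-Sobolev solutions to the prescribed Jacobian inequality in the plane with $L^p$ data*, arXiv:1408.1587.
10. I. Fonseca, S. Müller, P. Pedregal, *Analysis of concentration and oscillation effects generated by gradients*, SIAM J. Math. Anal. 29 (1998).
11. G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002).
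12. G. Griso, *Decompositions of displacements of thin structures*, J. Math. Pures Appl. 89 (2008).
13. S. V. Kislyakov, *Quantitative aspect of correction theorems. II*, J. Math. Sci. 85 (1997).
14. E. Mainini, D. Percivale, *Variational linearization of pure traction problems in incompressible elasticity*, Z. Angew. Math. Phys. 71 (2020).
15. M. Marohnić, I. Velčić, *General homogenization of bending-torsion theory for inextensible rods from 3D elasticity*, arXiv:1402.4514.
16. C. T. McMullen, *Lipschitz maps and nets in Euclidean space*, Geom. Funct. Anal. 8 (1998).
17. M. G. Mora, S. Müller, *Derivation of the nonlinear bending-torsion theory for inextensible rods by Γ-convergence*, Calc. Var. PDE 18 (2003).
18. M. G. Mora, S. Müller, *A nonlinear model for inextensible rods as a low energy Γ-limit of three-dimensional nonlinear elasticity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 21 (2004).
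19. J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965).
20. S. Neukamm, *Rigorous derivation of a homogenized bending-torsion theory for inextensible rods from three-dimensional elasticity*, Arch. Ration. Mech. Anal. 206 (2012).
21. L. Scardia, *Asymptotic models for curved rods derived from nonlinear elasticity by Γ-convergence*, Proc. Roy. Soc. Edinburgh Sect. A 139 (2009).
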